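\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Natural Boundaries for Power-free Words and Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generating functions that count power-free words, circular words, and morphisms.
For every alphabet and every exponent $e$ or $e^+$, where $e\ge2$ is an integer, we prove that the series counting power-free words continues to a single-valued holomorphic function on the unit disc with a closed countable set removed.
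It is therefore rational or has the unit circle as a natural boundary.
The same holds for circular words and for several classes of morphisms, including cubefree complementary morphisms.

We then establish the natural boundary in three cases: circular power-free words, whenever the power-free language grows exponentially; overlap-free morphisms from two letters to $k\ge4$ letters; and overlap-free words over $k$ letters, for almost all $k$.
In particular, the numbers of circular ternary squarefree words and of circular binary cubefree words satisfy no linear recurrence with polynomial coefficients.
For ordinary ternary squarefree words, the natural boundary conjectured by Richard and Grimm is shown to be equivalent to irrationality of the series, which we leave open.
\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

Let $\Sigma_k=\{0,\ldots,k-1\}$, where $k\ge2$. Positions in a word are numbered from $0$.
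Throughout, $e\ge2$ is an integer and $\alpha$ is $e$ or $e^+$. We put $\iota=0$ in the first case and $\iota=1$ in the second.
An \emph{$\alpha$-power of period $p\ge1$} is a word of length $ep+\iota$ in which letters at distance $p$ are equal.
A word is \emph{$\alpha$-free} if none of its factors is an $\alpha$-power. For $\alpha=2,2^+,3$ this means \emph{squarefree}, \emph{overlap-free}, and \emph{cubefree}.
A word is \emph{circularly $\alpha$-free} if all its conjugates are $\alpha$-free.

All morphisms are nonerasing. A morphism is \emph{$\alpha$-free} if it sends $\alpha$-free words to $\alpha$-free words. Its \emph{size} is the total length of the images of the letters.
An endomorphism $h$ of $\Sigma_2^*$ is \emph{complementary} if exchanging $0$ and $1$ turns $h(0)$ into $h(1)$.

Let $s(n)$ and $c(n)$ be the numbers of $\alpha$-free and of circularly $\alpha$-free words in $\Sigma_k^n$, and put
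\[
S_{k,\alpha}(z)=\sum_{n\ge0}s(n)z^n,\qquad C_{k,\alpha}(z)=\sum_{n\ge1}c(n)z^n,\qquad \gamma=\lim_{n\to\infty} s(n)^{1/n}.
\]
A series is \emph{D-finite} if it satisfies a linear differential equation with polynomial coefficients. Equivalently, its coefficients satisfy a linear recurrence with polynomial coefficients.

Let $\D$ be the open unit disc. We call a convergent power series $F$ \emph{tame} if it extends to a holomorphic function on $\D\setminus E$, where $E$ is countable, closed in $\D$, and does not contain $0$.
Removing a closed countable set does not disconnect a plane domain, so the extension is unique.
The unit circle is a \emph{natural boundary} for a tame $F$ if no holomorphic function on a disc $U$ centered on the circle agrees with $F$ on $(U\cap\D)\setminus E$.

\subsection{Counting power-free words and morphisms}

Shallit, Shur, and Zorcic \cite{SSZ} showed that cubefree complementary morphisms exist with images of every length except $3$ and $6$.
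The next question is how many power-free morphisms, and how many power-free words, there are.
The two problems have a common history. Brandenburg \cite{Brandenburg} and Brinkhuis \cite{Brinkhuis} used power-free morphisms and substitutions to obtain the first exponential lower bounds. By \cite{Brandenburg}, we have $\gamma>1$ unless $k=2$ and $\alpha\in\{2,2^+\}$.

Binary overlap-free words are well understood. Their number lies between constant multiples of $n^{1.155}$ and $n^{1.587}$ \cite{Kobayashi}, and it is a $2$-regular sequence \cite{Carpi,Cassaigne}.
When $\gamma>1$, most work has concerned the value of $\gamma$. For ternary squarefree words, $1.3017597<\gamma<1.3017619$; see the survey \cite{Shur}.
Currie \cite{Currie} found the lengths of circular ternary squarefree words. Bui and Rosenfeld \cite{BuiRosenfeld} proved that circular and ordinary squarefree words have the same growth rate when $k\ge5$.

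Much less is known about the series themselves.
If only squares of bounded period are forbidden, the series is rational and can be computed by the cluster method \cite{GouldenJackson,NoonanZeilberger}.
Richard and Grimm \cite{RichardGrimm} did this for ternary words and periods up to $24$. They saw the poles gather near the unit circle and conjectured that $S_{3,2}$ has a natural boundary.
The radius of convergence of $S_{3,2}$ is only about $0.768$, so to locate such a boundary one must first continue the series far beyond its disc of convergence.

\subsection{Questions and Results}

We address two questions.
\begin{itemize}
\item How far can the generating functions of power-free words and morphisms be continued?
\item Do they have a natural boundary, so that no recurrence with polynomial coefficients can count these objects?
\end{itemize}
The answer to the first question is as follows.

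\begin{theorem}\label{t:tame}
Each of the following series is tame, and either is rational or has the unit circle as a natural boundary:
\begin{enumerate}
\item[(a)] $S_{k,\alpha}$ and $C_{k,\alpha}$, for all $k\ge2$ and all $\alpha\in\{e,e^+\}$;
\item[(b)] the series counting, by size, the $e$-free complementary morphisms, the $e$-free endomorphisms of $\Sigma_2^*$, the squarefree endomorphisms of $\Sigma_3^*$, or the overlap-free morphisms $\Sigma_2^*\to\Sigma_k^*$.
\end{enumerate}
\end{theorem}

Thus no smaller circle can be a natural boundary, and the conjecture of Richard and Grimm holds if and only if $S_{3,2}$ is not rational.
We have not been able to exclude the rationality of that series. For circular words we answer the second question in every case of exponential growth.

\begin{theorem}\label{t:circular}
Let $k\ge3$, or let $k=2$ and $e\ge3$. Then $C_{k,\alpha}$ has the unit circle as a natural boundary. In particular, it is not D-finite.
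\end{theorem}

For overlaps we also obtain natural boundaries for morphisms and for ordinary words.

\begin{theorem}\label{t:overlap}
\leavevmode
\begin{enumerate}
\item[(a)] For every $k\ge4$, the series counting the overlap-free morphisms $\Sigma_2^*\to\Sigma_k^*$ by size has the unit circle as a natural boundary.
\item[(b)] There is a constant $p_0$ such that $S_{k,2^+}$ has the unit circle as a natural boundary whenever $k>2$ and $k-2$ has a prime factor greater than $p_0$.
\end{enumerate}
None of these series is D-finite.
\end{theorem}

Statement (b) covers all but $(\log x)^{O(1)}$ of the integers $k\le x$.

The main work lies in Theorem~\ref{t:tame}. We apply inclusion--exclusion to the long powers in a word. The chosen powers force groups of positions to carry the same letter.
Positions in large groups have little entropy, and the sum over them converges almost up to the unit circle.
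The remaining positions form a graph of bounded width, which a finite automaton with finitely many registers can read.
An identity borrowed from the quantum $N$-body problem continues the generating function of such a machine.

Section~\ref{s:analytic} develops the analytic tools, and Section~\ref{s:comb} proves Theorem~\ref{t:tame}. Theorems~\ref{t:circular} and~\ref{t:overlap} are proved in Section~\ref{s:arith}. Open problems are collected in Section~\ref{s:discussion}.

\section{Analytic Proofs}\label{s:analytic}

\subsection{The dichotomy}

We use the following theorem of P\'olya \cite{Polya28}. A series in $\mathbb{Z}[[1/w]]$ is rational if it extends holomorphically to the connected complement of a compact set of logarithmic capacity less than $1$.

\begin{lemma}\label{l:polya}
A tame series with integer coefficients is rational or has the unit circle as a natural boundary. In the second case it is not D-finite.
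\end{lemma}
\begin{proof}
Suppose that $F$ extends to $\Omega=(\D\setminus E)\cup U$, where $U$ is a disc centered on the unit circle.
The complement of $\{1/z: z\in\Omega\}$ is compact. It is the union of a countable set and of the closed unit disc with a neighborhood of a boundary point removed.
The latter set has capacity less than $1$, and adding a countable set does not change the capacity. So $F$ is rational.

If $F$ is D-finite, its differential equation holds throughout $\D\setminus E$. Choose $U$ free of singular points of the equation. On the connected set $(U\cap\D)\setminus E$, the function $F$ agrees with a solution that is holomorphic on $U$.
\end{proof}

\subsection{Operators on registers}

Let $Q$ be finite and $Y$ countable. We regard $Q\times Y^\nu$ as the set of configurations of a machine with $\nu$ registers.
An operator on $\ell^1(Q\times Y^\nu)$ has \emph{support} $I\subseteq\{1,\ldots,\nu\}$ if it is a norm limit of operators $A\otimes1$. Here $A$ is a matrix indexed by $Q\times Y^I$ with finitely many nonzero entries, and $1$ is the identity on the other registers.
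A product of operators with supports $I$ and $J$ has support $I\cup J$. An operator with support $\{1,\ldots,\nu\}$ is compact.

The next proof adapts the method of the Weinberg--van Winter equation; see \cite[Section XIII.5]{ReedSimon}.

\begin{lemma}\label{l:registers}
Let $K(z)=\sum_IK_I(z)$, where $K_I(z)$ has support $I$, is holomorphic for $|z|<r$, and vanishes at $0$. Then $(1-K(z))^{-1}$ extends holomorphically from a neighborhood of $0$ to the disc $|z|<r$ with a closed countable set removed.
\end{lemma}
\begin{proof}
We use induction on $\nu$. For $\nu=0$, apply Cramer's rule.
Otherwise let $K^{(i)}=\sum_{I\not\ni i}K_I$. This operator ignores register $i$. By induction, all the operators $R_i=(1-K^{(i)})^{-1}$ extend to a domain $\Omega$, which is the disc with a closed countable set removed.
Put $T_i=(K-K^{(i)})R_i$. Then $(1-K)R_i=1-T_i$, and telescoping gives
\begin{equation}\label{e:telescope}
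(1-K)\sum_{i=1}^\nu R_iT_{i+1}\cdots T_\nu=1-T,\qquad\text{where } T=T_1\cdots T_\nu .
\end{equation}
For small $z$, expand each $R_i$ as a geometric series. This writes $T(z)$ as a norm-convergent sum of products of the $K_I(z)$, and in each product the sets $I$ cover all registers. Hence $T(z)$ is compact for small $z$.
The identity theorem, applied modulo the compact operators, shows that $T(z)$ is compact on all of $\Omega$.
Since $T(0)=0$, the analytic Fredholm theorem \cite{Steinberg} says that $(1-T)^{-1}$ is meromorphic on $\Omega$. Multiplying \eqref{e:telescope} on the right by $(1-T)^{-1}$ gives the required extension.
\end{proof}

\subsection{Sums over graphs of bounded width}

Fix a finite set of edge labels, one of which is called \emph{next}.
A \emph{frame} is a directed graph on $\{1,\ldots,M\}$, where $M\ge1$, with labeled edges, whose next-edges form a Hamiltonian path.
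A frame has two linear orders: the numerical one, called the \emph{time order}, and the \emph{path order}.
Its \emph{width} is the largest number of edges joining an initial segment of the time order to its complement. Distances ignore the directions of edges.

A \emph{decoration} gives each vertex $v$ a \emph{datum} $x_v$ from a fixed countable set $X$.
Fix $R\ge1$, and let $B(v)$ be the ball of radius $R$ around $v$. The \emph{view} of $v$ is the isomorphism type of the decorated subgraph induced on $B(v)$, with $v$ distinguished and both orders retained.

We write MSO for monadic second-order logic. A set of finite words is regular if and only if it is MSO-definable \cite{Buchi}. Coding graphs of bounded width by words is a standard technique \cite{CourcelleEngelfriet}; here we combine it with infinitely many possible data.

\begin{proposition}\label{p:frames}
Let $\cF$ be an MSO-definable set of frames of bounded degree and bounded width. Let $a:X\to(0,\infty)$ be summable. Suppose that each vertex $v$ has a weight $w_v(z)$ that depends only on its view, is holomorphic for $|z|<r$, and satisfies $|w_v(z)|\le|z|\,a(x_v)$. Then
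\[
\Phi(z)=\sum_{G\in\cF}\ \sum_{\text{\rm decorations of }G}\ \prod_{v\in G}w_v(z)
\]
converges absolutely near $0$. It extends holomorphically to the disc $|z|<r$ with a closed countable set removed.
\end{proposition}
\begin{proof}
Call $v$ \emph{alive} at time $t$ if $\min B(v)\le t\le\max B(v)$. In that case $B(v)$ contains $t$ or an edge leaving $\{1,\ldots,t\}$. So the number of vertices alive at one time is at most a constant $\nu$.
Give each vertex one of $\nu$ registers for its whole life: the vertices that become alive at time $t$ take, in time order, the lowest-numbered free registers.

Let the symbol $\sigma_t$ record the undecorated view of $t$. For each $v\in B(t)$, let it also record the register of $v$, the number $m_v=|B(v)|$, and whether $t$ is the first or the last element of $B(v)$.
There are finitely many possible symbols, and each vertex $v$ is mentioned in exactly $m_v$ symbols of the \emph{code} $\sigma_1\cdots\sigma_M$.

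The frame can be read off from its code by an MSO formula. Indeed, a vertex mentioned with register $i$ is the unique time, during the same occupation of register $i$, at which the center of the view has register $i$.
A word is the code of a member of $\cF$ exactly when the graph read from it belongs to $\cF$ and has that word as its code. This is an MSO condition. Hence the codes are accepted by a deterministic finite automaton, with state set $Q$, say.

Since $a$ is summable, we can write $a=a'\tau$, where $a'$ is summable, $0<\tau\le1$, and $\{x:\tau(x)>\varepsilon\}$ is finite for every $\varepsilon>0$.
Let $Y=X\cup\{\bot\}$, where $\bot$ denotes an empty register. For a symbol $\sigma$ with center $t$, let $K_\sigma(z)$ act on a configuration in four steps.
\begin{enumerate}
\item Change the state by reading $\sigma$.
\item For each $v$ whose life begins, sum over all $x_v\in X$, store $x_v$ in its register, and multiply by $a'(x_v)$.
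\item Read the data from the registers, and multiply by $\dfrac{w_t(z)}{a(x_t)}\displaystyle\prod_{v\in B(t)}\tau(x_v)^{1/m_v}$.
\item Empty the registers of the vertices whose life ends.
\end{enumerate}
The result is $0$ if a register to be filled is occupied, or a register to be read is empty.

The norm on $\ell^1$ is the supremum of the absolute column sums, so $\|K_\sigma(z)\|=O(|z|)$.
Because of the factors $\tau$, discarding all terms in which some $x_v$ lies outside a large finite set changes $K_\sigma(z)$ by an operator of arbitrarily small norm, uniformly in $z$.
Thus $K_\sigma$ is holomorphic, and it has as support the set of registers mentioned in $\sigma$.

Along a code, the factors $a'$, $1/a$, and $\tau^{1/m_v}$ of each vertex cancel. Put $K=\sum_\sigma K_\sigma$. Then $\Phi(z)$ is the sum of the entries of $(1-K(z))^{-1}$ that lead from the initial state to an accepting state, with all registers empty at both ends.
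The same calculation with absolute values gives absolute convergence for small $z$. Lemma~\ref{l:registers} completes the proof.
\end{proof}

\section{Combinatorial Proofs}\label{s:comb}

\subsection{Inclusion--exclusion with few overlaps}

In ordinary inclusion--exclusion, arbitrarily many of the chosen powers may pass through one position. We avoid this by a greedy selection, in the spirit of Anick's chains \cite{Anick}.

For intervals of integers, write $I\succ J$ if $I$ ends later than $J$, or if they end together and $I$ starts earlier.
The \emph{greedy cover} $g(M)$ of a finite set $M$ of intervals is built by repeating the following step. Take the leftmost point $x$ of $\bigcup M$ not yet covered, and select the $\succ$-greatest member of $M$ containing $x$. We call $x$ the \emph{anchor} of that member.

A set $C$ with $g(C)=C$ is a \emph{chain}. Every greedy cover is a chain, with the same anchors.
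Let $I_1,I_2,\ldots$ be the members of a chain in order of selection. Then $I_{i+2}$ starts to the right of the anchor of $I_{i+1}$, since otherwise it would have been preferred to $I_{i+1}$. So the odd-numbered members are pairwise disjoint, and so are the even-numbered ones.

The \emph{shadow} $\Sh(C)$ consists of the intervals $J\notin C$ such that $J\subseteq\bigcup C$, and $J\prec I$ whenever $J$ contains the anchor of some $I\in C$.

\begin{lemma}\label{l:chains}
Let $\cB$ be a finite set of intervals and let $m\ge1$. Consider the sequences of chains $C_1,\ldots,C_m$ such that
\begin{gather}
C_i\subseteq\cB\cap\Sh(C_1)\cap\cdots\cap\Sh(C_{i-1})\quad\text{for } 1\le i\le m,\label{e:nested}\\
\cB\cap\Sh(C_1)\cap\cdots\cap\Sh(C_m)=\emptyset.\label{e:residual}
\end{gather}
The sum of $(-1)^{|C_1|+\cdots+|C_m|}$ over these sequences is $1$ if $\cB=\emptyset$, and $0$ otherwise.
\end{lemma}
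\begin{proof}
Following the greedy procedure step by step shows that, for a chain $C$, we have $g(M)=C$ if and only if $C\subseteq M\subseteq C\cup\Sh(C)$.
Group the terms of $\sum_{M\subseteq\cB}(-1)^{|M|}$ according to $g(M)$. Writing $[\,\cdot\,]$ for the indicator of a statement, we obtain
\[
[\cB=\emptyset]=\sum_{\text{chains }C\subseteq\cB}(-1)^{|C|}\,[\cB\cap\Sh(C)=\emptyset].
\]
Apply this identity $m$ times.
\end{proof}

\subsection{Patterns, diagrams, and skeletons}\label{s:diagrams}

Words and morphisms will be counted in the same way.
A \emph{pattern} $P$ is a nonempty word whose symbols are separators $\#$ or pairs $(x,\pi)$, where $x$ is a variable and $\pi$ is a permutation of $\Sigma_k$.
An \emph{assignment} $h$ sends each variable of $P$ to a nonempty word over $\Sigma_k$. Its \emph{instance} $W$ is obtained by replacing each $(x,\pi)$ with $\pi(h(x))$.

We consider two settings. In the \emph{ordinary} setting $P$ is arbitrary, and an interval of $W$ is \emph{eligible} if it contains no $\#$. In the \emph{circular} setting $P=(x,\mathrm{id})(x,\mathrm{id})$, and an interval is eligible if its length is at most $|W|/2$.
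Let $f(n)$ be the number of assignments whose instance has length $n$ and has no $\alpha$-power on an eligible interval.

\begin{proposition}\label{p:patterns}
In both settings, the series $\sum_nf(n)z^n$ is tame.
\end{proposition}

The proof occupies this subsection and the next.
It suffices, for each $r<1$, to continue the series to the disc $|z|<r$ with a closed countable set removed. Such continuations agree where they overlap, and their domains for $r=1-1/i$ cover all but countably many points of $\D$.

Fix $r<1$ and put $\rho=\sqrt r$. Choose an integer $j\ge1$ such that
\begin{equation}\label{e:theta}
\theta:=\rho\,\bigl(1+(k+1)\rho^j\bigr)<1,
\end{equation}
and put $m=2j$. A large integer $N$ will be chosen below. An $\alpha$-power over $\Sigma_k$ is \emph{short} if its period is less than $N$, and \emph{long} otherwise.
We ignore instances of length at most $2eN$, which changes the series by a polynomial. All occurrences of short powers are then eligible.

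Let $\cB(W)$ be the set of eligible intervals $[a,b]$ that carry a long $\alpha$-power, of period $p$ say, and satisfy
\begin{equation}\label{e:leftmax}
a=0\quad\text{or}\quad W[a-1]\ne W[a-1+p].
\end{equation}
Any eligible long power can be slid to the left until \eqref{e:leftmax} holds. So we are counting the instances with no short power and with $\cB(W)=\emptyset$.

A \emph{diagram} consists of an assignment whose instance $W$ has no short power, together with chains $C_1,\ldots,C_m$ satisfying \eqref{e:nested} and \eqref{e:residual} for $\cB=\cB(W)$.
The members of these chains are its \emph{marks}, and its \emph{sign} is $-1$ to the number of marks. By Lemma~\ref{l:chains}, $f(n)$ is the sum of the signs of the diagrams with $|W|=n$.

A \emph{link} is a translation $x\mapsto x+d$, with $d>0$, from an interval (its \emph{domain}) onto another (its \emph{range}). Its \emph{span} is the least interval containing both.
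A mark $[a,b]$ of period $p$ gives the link from $[a,b-p]$ onto $[a+p,b]$. Each occurrence of a variable, except the last, is linked to the next occurrence.

We distribute the links over $T$ \emph{tracks}. Each chain uses two, one for its odd members and one for its even members. Each link between occurrences of a variable has a track of its own.
Thus $T$ does not depend on $N$, and the spans on one track are disjoint. Letters joined by a link are related by a permutation that depends only on the track.

The links define a graph on the positions of $W$. A position is \emph{heavy} if its component in this graph has more than $j$ elements, and \emph{light} otherwise.
An \emph{atom} is a single light position or a maximal interval of heavy positions.

\begin{lemma}\label{l:heavy}
If \eqref{e:nested} holds for $\cB=\cB(W)$, then every interval in $\Sh(C_1)\cap\cdots\cap\Sh(C_m)$ lies in one atom.
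\end{lemma}
\begin{proof}
Each position $x$ of such an interval lies in $2j$ distinct marks, one from each chain.
If two marks of period $p$ start at $a<a'$, then \eqref{e:leftmax} for the second gives $a'>a+(e-1)p+\iota$. Hence three marks with the same period have no common position.
So the marks through $x$ have at least $j$ different periods. A mark of period $p$ joins $x$ to $x+p$ or to $x-p$. Thus $x$ has at least $j$ neighbors and is heavy.
\end{proof}

Call a link \emph{external} if its span is not contained in one atom.
Links preserve heaviness. So an external link induces an order-preserving bijection from the atoms meeting its domain onto the atoms meeting its range.
This bijection is a translation of the sequence of atoms, and it moves them strictly to the right. Otherwise it would be the identity; it cannot fix a light position, so the domain and range would lie in a single atom.

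The \emph{skeleton} of the diagram is the following frame. Its vertices are the atoms, and next-edges join consecutive atoms. Each external link contributes a \emph{link-edge} from every atom meeting its domain to the corresponding atom.
At most two external spans of a given track meet an atom: one that enters it from the left, and one that starts in it. The label of a link-edge gives the track and says, at both ends, which case occurs. The degree is therefore at most $2+4T$.

To define the time order, let $\omega(v)$ be the leftmost atom that can be reached from $v$ by at most $j$ link-edges, used in either direction. Order the atoms by $\omega$, breaking ties from left to right.

\begin{lemma}\label{l:width}
The width of the skeleton is bounded in terms of $j$ and $T$.
\end{lemma}
\begin{proof}
For a set $Y$ of atoms, let $\partial Y$ be the number of next-edges with exactly one end in $Y$.
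A link with an edge leaving $Y$ has one of these next-edges inside its span. So there are at most $T\,\partial Y$ such links.
Each acts as a translation between two intervals of atoms. Adding to $Y$ all its neighbors along link-edges therefore gives a set $Y'$ with
\[
\partial Y'\le\partial Y+2T\,\partial Y\,(\partial Y+2).
\]
Start with the $i$ leftmost atoms and apply this operation $j$ times. The result $Y_i$ is the set of all $v$ for which $\omega(v)$ is among the first $i$ atoms, and $\partial Y_i$ is bounded.

Consider a link-edge leaving $Y_i$. Its outer end is at link distance $j+1$ from the first $i$ atoms, so its component under link-edges has more than $j$ atoms. Hence both ends are heavy.
For one link, the atoms of the domain whose edge has exactly one end in $Y_i$ form at most $2\,\partial Y_i+1$ intervals of atoms. No two heavy atoms are adjacent, so each interval is a single atom.
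Thus boundedly many edges leave $Y_i$.

Finally, $Y_{i+1}\setminus Y_i$ lies in a ball of radius $j$. So every initial segment of the time order differs from some $Y_i$ by a bounded number of vertices.
\end{proof}

\subsection{Coding the diagrams: proof of Proposition~\ref{p:patterns}}

We decorate the skeleton in such a way that the diagram can be recovered and checked locally.

\bigskip\noindent\emph{Labels.}
Label each position with the index of the symbol of $P$ that covers it. For each track, record also whether the position lies in a span, a domain, or a range; whether it is first or last in a domain or range; and whether it is the anchor of a mark on that track.
The set of labels is finite and does not depend on $N$.

Marks have length at least $N$, and marks on one track are disjoint. So in an interval of length $\ell$ the label changes $O(1+\ell/N)$ times, with a constant independent of $N$.
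Fix $\varepsilon>0$ with $(1+\varepsilon)\theta<1$. We choose $N$ so large that the label words of all diagrams together have $O((1+\varepsilon)^\ell)$ distinct factors of length $\ell$.

Call a word of labels \emph{well formed} if its length exceeds $2eN$ and it describes the following.
\begin{itemize}
\item The positions are divided into nonempty blocks according to $P$, with blocks of length $1$ for the separators.
\item Each track carries pairs of intervals (domain and range) with disjoint spans. In each pair the range starts and ends later than the domain.
\item On the tracks belonging to variables, the pairs are the prescribed blocks.
\item On the other tracks, each range starts at least $N$ positions after its domain. The spans form chains $C_1,\ldots,C_m$, placed on the tracks as prescribed and with the indicated anchors, and $C_i\subseteq\Sh(C_{i'})$ whenever $i'<i$.
\end{itemize}
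We do not ask that a domain and its range have the same length.
All these conditions are MSO-definable. For example, intervals with indicated anchors form a chain exactly when each is the greatest member containing its anchor, and each anchor is the leftmost point of the union not covered by the members with smaller anchors.
Fix a deterministic finite automaton that accepts the well-formed words.

\bigskip\noindent\emph{Pilots.}
We store the letters only at a sparse set of positions. Scanning from left to right, declare a position to be a \emph{pilot} if no earlier pilot is within link distance $2j$ of it.
Every position is within link distance $2j$ of a pilot, so the letters of the pilots determine $W$.

The balls of link radius $j$ around distinct pilots are disjoint. For a heavy pilot, this ball has more than $j$ positions; we call its $j$ leftmost positions \emph{payers}. Thus
\begin{equation}\label{e:pay}
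\text{number of payers}=j\cdot(\text{number of heavy pilots}).
\end{equation}

The \emph{datum} of an atom consists of its label word, the state of the automaton just before it, the set of its pilots, and their letters. Let $X$ be the set of all data that occur in diagrams.

\bigskip\noindent\emph{Tests.}
Let $\cF$ be the set of frames that obey the above bounds on degree and width, whose link-edges point strictly forward in the path order, and whose time order is given by the rule involving $\omega$. This set is MSO-definable and contains all skeletons.

Take a decorated frame in $\cF$ and concatenate its label words along the path. Each vertex becomes an interval of positions.
We impose six tests at every vertex. Each is described on the assumption that the earlier ones hold everywhere, and it fails if it refers to something undefined.

\begin{enumerate}
\item[(T1)] The stored state is the initial state if the vertex is first. Reading the label word leads to the state stored at the next vertex, or to an accepting state if the vertex is last.

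\item[(T2)] A \emph{piece} is a nonempty intersection of the vertex with a domain or range. If a span lies inside the vertex, its two pieces have equal length and are matched to each other.
Every other piece has exactly one link-edge, whose label names that piece. The edge goes from a domain piece to a range piece of the same length, and there are no further link-edges.
Matching the positions of matched pieces in order gives a map $\varphi$ on each track.
We require that $\varphi(x)$ be first (last) in its range exactly when $x$ is first (last) in its domain, and that $\varphi(x+1)=\varphi(x)+1$ whenever $x$ is not last.
\end{enumerate}

By (T1), the label word is well formed. By (T2), the map $\varphi$ translates each domain onto a range, and so permutes the pairs on its track.
Edges point forward, so no domain is sent to the range of an earlier pair. Hence the permutation is the identity, and the pairs are links.

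Positions joined by a link, or consecutive in the word, lie in equal or adjacent vertices. So a view of large enough radius determines the neighborhoods, of any prescribed radius, of \emph{all} positions of its center, where we may move along links or to consecutive positions. It also determines the left-to-right order in these neighborhoods. The remaining tests use only this information.

\begin{enumerate}
\item[(T3)] The vertex is a single light position, or it consists of heavy positions and is not followed by a heavy position. (A position is heavy exactly when its ball of link radius $j$ has more than $j$ elements.)

\item[(T4)] A position is stored as a pilot exactly when no stored pilot to its left is within link distance $2j$. Transporting letters from pilots along link paths of length at most $2j$, using the permutations of the tracks, gives each position a single letter. This defines $W$. Letters joined by a link are related by the permutation of its track.

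\item[(T5)] The symbol $\#$ occurs exactly at the separators, no short power starts in the vertex, and all marks belong to $\cB(W)$.

\item[(T6)] No interval inside the vertex belongs to $\cB(W)\cap\Sh(C_1)\cap\cdots\cap\Sh(C_m)$.
\end{enumerate}

Let us check that (T5) and (T6) are local. A span $[a,b]$ on a track of marks has period $p=\varphi(a)-a$ by (T4). It has length $ep+\iota$ if and only if
\[
\varphi^{e-1}\bigl(\varphi(a)-1+\iota\bigr)
\]
is defined and is last in its range. Condition \eqref{e:leftmax} compares the letters just before $a$ and $\varphi(a)$.
In the ordinary setting, eligibility is tested one position at a time. In the circular setting, it says that $a$ is in the second half of $W$ or that $b$ lies to the left of the position corresponding to $a$ in the second half.

For (T6), consider an interval $J$ inside the vertex. The label word of the vertex decides whether $J$ lies in a given shadow: if a mark has its anchor in $J$, each of its endpoints is either visible in the vertex or lies outside on a known side.
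Membership in $\cB(W)$ is decided by the letters of the vertex and the letter before it. In the circular setting we also check that $J$ contains no two corresponding positions of the two halves.

All tests therefore depend only on views of one fixed radius $R$. By Lemma~\ref{l:heavy}, test (T6) is equivalent to \eqref{e:residual}.
The decorated skeleton of a diagram passes all the tests. Conversely, a decorated frame in $\cF$ that passes them determines an assignment and chains, these form a diagram, and the frame is its decorated skeleton.
So we have a bijection between diagrams and the decorated frames in $\cF$ that pass all tests.

\bigskip\noindent\emph{Weights.}
Suppose the vertex $v$ has $\ell$ positions, $u$ pilots, and $q$ payers. Put $w_v=0$ if a test fails at $v$. Otherwise put
\[
w_v(z)=\begin{cases}\pm z&\text{if $v$ is light},\\ \pm z^\ell\rho^{\,ju-q}&\text{if $v$ is heavy},\end{cases}
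\]
where the sign is $-1$ to the number of marks starting in $v$.
By \eqref{e:pay}, the product of the weights in a diagram is its sign times $z^{|W|}$. So $\Phi(z)$ is $\sum f(n)z^n$, up to the polynomial that we discarded.

Since $q\le\ell$, we have for $|z|<r=\rho^2$, in both cases,
\[
|w_v(z)|\le|z|\,a(x_v),\qquad\text{where } a(x_v)=\rho^{\,\ell+ju-j-2}.
\]
Each position is either not a pilot or is a pilot with one of $k+1$ letters. By \eqref{e:theta} and the choice of $N$,
\[
\sum_{x\in X}a(x)=O\Bigl(\sum_{\ell\ge1}(1+\varepsilon)^\ell\rho^\ell\bigl(1+(k+1)\rho^j\bigr)^\ell\Bigr)<\infty .
\]
Proposition~\ref{p:frames} applies, and Proposition~\ref{p:patterns} is proved. \qed

\subsection{Words and morphisms: proof of Theorem~\ref{t:tame}}

For morphisms we need finite test sets. A binary morphism is $e$-free if the images of the $e$-free words of length at most $e^2$ are $e$-free \cite{Wlazinski}. A ternary morphism is squarefree if the images of the squarefree words of length at most $5$ are squarefree \cite{Crochemore}.
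Test sets for overlap-freeness were studied by Richomme and Wlazinski \cite{RichommeWlazinski}. For completeness we prove the crude version that we use.

\begin{lemma}\label{l:test}
A morphism $h:\Sigma_2^*\to\Sigma_k^*$ is overlap-free if the images of all overlap-free words of length at most $30$ are overlap-free.
\end{lemma}
\begin{proof}
Put $A=h(0)$ and $B=h(1)$. By symmetry, assume $n=|A|\ge|B|$. Since $AAB$ and $BAA$ are overlap-free, $A$ and $B$ differ in their first letters and in their last letters.
Let $w$ be overlap-free, and regard $h(w)$ as a product of blocks $A$ and $B$.

We claim that the midpoint of every occurrence of $AA$ in $h(w)$ is a boundary between blocks. Suppose it is inside a block.
That block is not $A$, for then $A$ would be a proper power and $AA$ would contain an overlap.
So the midpoint lies in a maximal run $B$ or $BB$, which extends $s$ letters to its left and $t$ letters to its right.
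If $s<n$, the run is preceded by a block $A$. The $n+s$ letters before the midpoint then begin and end with $A$, so they have period $s$. This gives an overlap in $h(011)$.
Hence $s\ge n$, and likewise $t\ge n$. But then the run is $BB$ and $s=t=|B|$, so the midpoint is a boundary. The claim follows.

An overlap-free binary word without $00$ has length at most $13$. Indeed, the runs between consecutive zeros alternate between $1$ and $11$, and four such runs produce an overlap.

Now let $h(w)$ have an overlap of period $p$ on $[a,a+2p]$. If neither $[a,a+p]$ nor $[a+p,a+2p]$ contains two consecutive blocks $A$, then each meets at most $15$ blocks, contrary to the hypothesis.
So by the claim, blocks start at positions $c$ and $c+p$ for some $c$ with $a<c\le a+p$. Let them be $q$ blocks apart.
Compare first letters going to the right and last letters going to the left. Every block meeting $[a,a+p]$ turns out to equal the block $q$ places later, which starts $p$ positions later. There are $q+1$ such blocks, so $w$ contains an overlap, a contradiction.
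\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tame}]
First note that a series $F(z)$ is tame if $z^{d'}F(z^d)$ is tame for some $d\ge1$ and $d'\ge0$. Indeed, enlarge the exceptional set so that it is invariant under the $d$th roots of unity. The continuation of $F(z^d)$ is then invariant, and it descends to a continuation of $F$.

The pattern $(x,\mathrm{id})$ gives $S_{k,\alpha}(z)-1$. The circular setting gives $C_{k,\alpha}(z^2)$.

For morphisms, list all $\alpha$-free words up to the length required by the test set, separated by $\#$. Replace each letter by its own variable. For complementary morphisms, replace $0$ and $1$ instead by $(x,\mathrm{id})$ and $(x,\pi)$, where $\pi$ exchanges the letters.
All letters occur equally often in the list, so a morphism of size $n$ has an instance of length $dn+d'$, for fixed $d$ and $d'$.

In each case Proposition~\ref{p:patterns} gives tameness, and Lemma~\ref{l:polya} gives the dichotomy.
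\end{proof}

\section{Arithmetic Proofs}\label{s:arith}

By Theorem~\ref{t:tame} and Lemma~\ref{l:polya}, it remains to show that the series in Theorems~\ref{t:circular} and~\ref{t:overlap} are not rational.

\subsection{Circular words: proof of Theorem~\ref{t:circular}}

Here $\gamma>1$. We show that $C=C_{k,\alpha}$ has a simple pole, and that a divisibility property of $c(n)$ forbids this for a rational function.
We again call powers short or long according to a threshold $N$, which is chosen anew. Condition \eqref{e:leftmax} is no longer imposed.
The first lemma is known; see Greene \cite{Greene}.

\begin{lemma}\label{l:cover}
Let $\cB$ be a finite family of intervals and $Z$ a finite set of integers. The sum of $(-1)^{|M|}$ over the subfamilies $M\subseteq\cB$ that cover $Z$ belongs to $\{0,1,-1\}$.
\end{lemma}
\begin{proof}
We use induction on $|Z|$; the case $Z=\emptyset$ is clear. Let $I_1,\ldots,I_t$ be the members containing $\min Z$, sorted by right endpoint. If $t=0$, the sum is $0$.
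Otherwise group the subfamilies by the largest $i$ with $I_i\in M$. For $i>1$, adding or removing $I_1$ shows that the group cancels.
What remains is the negative of the sum for $\cB\setminus\{I_1,\ldots,I_t\}$ and $Z\setminus I_1$.
\end{proof}

Write a word of length $n$ around a circle. Call it \emph{covered} if every position lies in an arc of length at most $n$ that carries a long power.

\begin{lemma}\label{l:covered}
There are $N$ and $\vartheta\in(1,\gamma)$ such that the number of covered words of length $n$ without short powers is $O(\vartheta^n)$.
\end{lemma}
\begin{proof}
Choose $\beta>\gamma$ with $\beta^{4/5}<\gamma$, and $N_0$ with $s(N_0)\le\beta^{N_0}$. For $N\ge N_0$, at most $\kappa\beta^\ell$ words of length $\ell$ have no short power, where $\kappa=k^{N_0}$.

Take a minimal cover of the word by $t$ arcs. No position lies in three of them. So their lengths add up to at most $2n$, and $t\le2n/N$. There are at most $\binom{2n}{t}^2$ choices for their starts and lengths.

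Call two positions \emph{partners} if they are one period apart in one of the arcs. Every position has between one and four partners.
Let $F$ be the set of positions in $\{0,\ldots,n-1\}$ with no smaller partner. The letters on $F$ determine the word.
Each member of $F$ has a partner outside $F$, so $|F|\le4(n-|F|)$, that is, $|F|\le4n/5$.
Each arc removes at most four intervals from $F$, so $F$ is a union of at most $4t+1$ intervals. The number of words is therefore at most
\[
\sum_{t\le2n/N}\binom{2n}{t}^2\kappa^{4t+1}\beta^{4n/5}.
\]
The exponential growth rate of this bound tends to $\beta^{4/5}$ as $N\to\infty$.
\end{proof}

\begin{lemma}\label{l:pole}
The series $C$ is meromorphic in the disc $|z|<1/\vartheta$ and has a simple pole there.
\end{lemma}
\begin{proof}
We use the cluster method \cite{GouldenJackson}. A \emph{gap} is the place between two consecutive positions, and an occurrence of a power covers the gaps in its interior.
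For a nonempty word $v$, let $\chi(v)$ be the sum of $(-1)^{|M|}$ over the sets $M$ of occurrences of long powers in $v$ that cover all $|v|-1$ gaps. By Lemma~\ref{l:cover}, $|\chi(v)|\le1$. If $|v|\ge2$ and $\chi(v)\ne0$, then $v$ is covered.

Put $L=eN$, and let $A_v$ be the following $0$--$1$ matrix, indexed by the words of length at most $L$. Its $(x,y)$ entry is $1$ if $xv$ has no short power and $y$ is the suffix of $xv$ of length $\min(L,|xv|)$. Then $A_{uv}=A_uA_v$.
By Lemma~\ref{l:covered},
\[
K(z)=\sum_{v}\chi(v)z^{|v|}A_v\qquad\text{and}\qquad D(z)=\det(1-K(z))
\]
are holomorphic for $|z|<1/\vartheta$, and $D(0)=1$.

Apply inclusion--exclusion to the long powers in a word, and cut at the uncovered gaps. This shows that $S_{k,\alpha}(z)$ is the sum of the row of $(1-K(z))^{-1}$ indexed by the empty word.
The radius of convergence of $S_{k,\alpha}$ is $1/\gamma<1/\vartheta$, so $D$ has a zero in the disc.

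Now let $|u|=n>L$. Then $\Tr A_u$ is $1$ if the circular word $u$ has no short power, and $0$ otherwise.
For words $u$ of the first kind, apply inclusion--exclusion to the arcs of length at most $n$ carrying long powers. This gives $c(n)=c_1(n)+c_2(n)$, where $c_1$ collects the sets $M$ that leave some gap uncovered, and $c_2$ collects the others.

In $c_1$, cut at the uncovered gaps and record where position $0$ lies in its piece. Then $c_1(n)$ is the coefficient of $z^n$ in
\[
\sum_{i\ge0}\Tr\bigl(zK'(z)K(z)^i\bigr)=-z\,\frac{D'(z)}{D(z)} .
\]
Only covered words contribute to $c_2$. For such a word, the sum of $(-1)^{|M|}$ over all $M$ is $0$.
Split the sets that leave a gap uncovered into $n$ classes, according to the first such gap. After cutting the circle at that gap, Lemma~\ref{l:cover} bounds the contribution of each class by $1$.
Hence $c_2(n)=O(n\vartheta^n)$.

Thus $C+zD'/D$ is holomorphic in the disc, and every zero of $D$ is a simple pole of $C$.
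\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:circular}]
Let $q>e$ be prime and let $t\ge1$. Rotation by $t$ positions acts on the circularly $\alpha$-free words of length $qt$. It has no fixed point, since a fixed word would be a $q$th power. Therefore $q$ divides $c(qt)$.

The rest is a classical argument going back to P\'olya \cite{Polya21}. Suppose that $C$ is rational. For large $n$ we have $c(n)=\sum_iP_i(n)\lambda_i^n$, where the $\lambda_i$ are distinct and nonzero, and the $\lambda_i$ and the coefficients of the polynomials $P_i$ lie in a number field.
Fix $t\ge1$. Let $q$ be a large prime that splits completely in this field, and let $\mathfrak q$ be a prime ideal above it. Then
\[
0\equiv c(qt)\equiv\sum_iP_i(0)\lambda_i^t\pmod{\mathfrak q}.
\]
There are infinitely many such $q$, so the last sum is zero. Since this holds for every $t\ge1$, the Vandermonde determinant gives $P_i(0)=0$ for all $i$.
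But by Lemma~\ref{l:pole}, some $P_i$ is a nonzero constant. This contradiction proves the theorem.
\end{proof}

\subsection{Overlaps: proof of Theorem~\ref{t:overlap}}

Overlap-freeness of a word or a morphism is unaffected by renaming the letters of $\Sigma_k$. So the number of objects of length or size $n$ is
\begin{equation}\label{e:falling}
\sum_{i\ge1}\psi_i(n)\,k(k-1)\cdots(k-i+1)\qquad(n\ge1),
\end{equation}
where $\psi_i(n)$ counts, up to renaming, those that use exactly $i$ letters of $\Sigma_k$.
By Fatou's lemma, a rational series with integer coefficients is a quotient of integer polynomials whose denominator has constant term $1$. Its coefficients are therefore ultimately periodic modulo every positive integer.

For (a), we have $\psi_1(n)=0$, because $h(001)$ must be overlap-free.
The overlap-free endomorphisms of $\Sigma_2^*$ are the powers of the Thue--Morse morphism $0\mapsto01$, $1\mapsto10$, possibly followed by the exchange of letters \cite{BerstelSeebold}. So $\psi_2(n)$ is $1$ for $n\in\{2,4,8,\ldots\}$ and $0$ otherwise.
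The number \eqref{e:falling}, divided by $k(k-1)$, is an integer congruent to $\psi_2(n)$ modulo $k-2$. For $k\ge4$ this is not ultimately periodic. Hence the series is not rational.

For (b), formula \eqref{e:falling} gives $S_{k,2^+}\equiv S_{2,2^+}\pmod p$ for every prime $p$ dividing $k-2$.
The series $F=S_{2,2^+}$ is not rational. Indeed, Kobayashi's bounds \cite{Kobayashi} place $F(x)$ between constant multiples of $(1-x)^{-2.155}$ and $(1-x)^{-2.587}$ as $x\to1^-$, while a pole has integer order.

The coefficients of $F$ form a $2$-regular sequence \cite{Carpi,Cassaigne}. By \cite{Becker}, $F$ satisfies a Mahler equation $\sum_{i=0}^dP_i(z)F(z^{2^i})=0$ with $P_i\in\mathbb Z[z]$ not all zero.
Adamczewski and Bell \cite[Sections 4 and 5]{AdamczewskiBell} proved that an integer series satisfying such an equation is rational if its reduction is rational modulo infinitely many primes.
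So there is a $p_0$ such that $F$ is not rational modulo any prime $p>p_0$. If such a prime divides $k-2$, then $S_{k,2^+}$ is not rational. \qed

\section{Discussion}\label{s:discussion}

1. The main remaining problem is to prove that $S_{3,2}$ and $S_{2,3}$ are not rational. By Theorem~\ref{t:tame}, this alone would give them natural boundaries and settle the conjecture of Richard and Grimm.
Our two irrationality arguments do not apply to these series. Ordinary words have no rotational symmetry, and for squares and cubes no smaller alphabet gives an infinite language of polynomial growth.
The same problem is open for the cubefree complementary morphisms of \cite{SSZ}.

\medskip\noindent
2. The proof of Theorem~\ref{t:tame} uses the integrality of $e$ in test (T5), where the length of a power is checked by following its link $e$ times.
A fractional exponent imposes a relation between lengths that is not local in this sense. We do not know whether the series are tame for all rational exponents greater than $2$.

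\medskip\noindent
3. Each application of the Fredholm theorem in Lemma~\ref{l:registers} adds poles that may accumulate at the singularities found before. This is why the exceptional set is only shown to be countable.
Is $S_{3,2}$ meromorphic in $\D$, or do its poles accumulate inside the disc? A single accumulation point would prove the conjecture of Richard and Grimm.

\end{document}
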